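\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Seq}{\mathbb{S}}
\newcommand{\G}{\vec{\mathcal{G}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\veps}{\varepsilon}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cv}{\overset{\mathrm{(d)}}\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\bf A counting proof of the scaling limit\\ of a critical random directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
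\maketitle

\begin{abstract}
Goldschmidt and Stephenson proved that, for $p=1/n+\lambda n^{-4/3}+o(n^{-4/3})$, the strongly connected components of the random directed graph $\vec{G}(n,p)$, ranked by size and rescaled by $n^{-1/3}$, converge in an $\ell^1$ sense to a sequence of loops and 3-regular directed multigraphs with edge lengths. We give a short, self-contained proof of this theorem. We count the possible components and compute the probability that several of them occur at once, which inclusion--exclusion reduces to first passage times of one Brownian motion with parabolic drift. Tightness follows from two moments of the number of vertices that can be reached from a given vertex. The argument needs no random trees, Gromov--Hausdorff convergence or excursion theory, and it yields explicit formulas for the law of the limit and for its correlation functions.
\end{abstract}

\section{Introduction and main result}

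In a food web or a network of payments, a link from one node to another says little about a link in the opposite direction. The natural clusters of such a network are the groups of nodes which can all reach one another. This paper concerns these clusters in the most basic random model, at the point where large ones first appear.

The model is the directed graph $\vec{G}(n,p)$ on $[n]=\{1,\ldots,n\}$, in which the ordered pairs of distinct vertices are edges independently, each with probability $p$. Two vertices belong to the same \emph{strongly connected component} (from now on, simply \emph{component}) if each can be reached from the other along a directed path.

Karp~\cite{Karp} and \L uczak~\cite{Luczak} showed that a giant component appears as $np$ passes $1$. \L uczak and Seierstad~\cite{LS} located the critical window at $p=1/n+\lambda n^{-4/3}$, $\lambda\in\R$. This is also the window for the undirected random graph, whose largest components have order $n^{2/3}$ vertices and were described by Aldous~\cite{Aldous} and by Addario-Berry, Broutin and Goldschmidt~\cite{ABG}. The directed components are much smaller: the largest has order $n^{1/3}$ vertices, and Coulson~\cite{Coulson} gave bounds on both tails of its size. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner~\cite{DPRRW} used generating functions to find, among other things, the limiting probability that every component is a vertex or a cycle. The full scaling limit is due to Goldschmidt and Stephenson~\cite{GS}, and Donderwinkel and Xie~\cite{DX} extended their method to the directed configuration model.

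\bigskip

We recall the setting of~\cite{GS}. A \emph{metric directed multigraph} (MDM) is a finite directed multigraph in which each edge $e$ has a length $\ell(e)\in[0,\infty)$. We write $\len(X)$ for the sum of the edge lengths of $X$. A \emph{loop} has one vertex and one edge, and $\mathfrak{L}$ is the loop of length $0$. The degree of a vertex is the sum of its in-degree and out-degree, and \emph{3-regular} refers to this degree. An isomorphism of directed multigraphs consists of a bijection between the vertices and a bijection between the edges which together respect heads and tails. For MDMs $X$ and $X'$, set
\[
d_{\G}(X,X')=\min_{\psi}\ \max_{e}\ |\ell(e)-\ell'(\psi(e))|,
\]
where $\psi$ runs over the isomorphisms between the underlying multigraphs; the distance is infinite if there are none. Let $\G$ be the set of MDMs, with those at distance $0$ identified, and for $\mathbf{X},\mathbf{X}'\in\G^{\N}$ put
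\[
d(\mathbf{X},\mathbf{X}')=\sum_{i=1}^\infty d_{\G}(X_i,X_i').
\]

A component becomes an MDM when we give its edges length $1$ and suppress its vertices of degree $2$, adding the lengths of the edges that are merged. A cycle on $k$ vertices becomes a loop of length $k$, and a single vertex becomes $\mathfrak{L}$. Let $C_1(n),C_2(n),\ldots$ be the resulting MDMs in decreasing order of the number of vertices in the component, with ties decided by the least vertex label, followed by infinitely many copies of $\mathfrak{L}$. Our purpose is to give a new proof of the following result.

\begin{thm}[Goldschmidt and Stephenson~\cite{GS}]\label{thm:main}
Let $\lambda\in\R$ and $p=1/n+\lambda n^{-4/3}+o(n^{-4/3})$. There is a random sequence $\mathcal{C}=(\mathcal{C}_i,i\in\N)$ of strongly connected MDMs, each of them 3-regular or a loop, such that
\[
\left(\frac{C_i(n)}{n^{1/3}},\,i\in\N\right)\cv(\mathcal{C}_i,\,i\in\N)
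\]
for the distance $d$.
\end{thm}

The original proof couples a depth-first forest of $\vec{G}(n,p)$ with the undirected random graph, takes the scaling limit of its trees from~\cite{ABG}, and follows the remaining edges through that limit. The sequence $\mathcal{C}$ is then constructed by identifying points of random $\R$-trees. We neither use nor rederive that construction. Instead we obtain the law of $\mathcal{C}$ from an explicit formula, given in Theorem~\ref{thm:law}. By uniqueness of limits, the two descriptions agree.

\bigskip

The idea is that the components are small enough to be counted. A strongly connected graph $H$ on about $xn^{1/3}$ vertices is a component if it is present and no path leaves it and comes back. Let $W$ be a standard Brownian motion, and define
\[
W^\lambda(s)=W(s)+\lambda s-s^2/2,\qquad \tau(x)=\inf\{s\ge0:W^\lambda(s)=-x\}.
\]
About $\tau(x)n^{2/3}$ vertices can be reached from $H$, so the probability that none of them sends an edge back to $H$ tends to $\E[e^{-x\tau(x)}]$. For several graphs at once, we need the paths between them to form an acyclic pattern, and inclusion--exclusion turns this into a finite sum of similar expectations. This gives the joint law of the components of moderate size and complexity. To exclude very large or very complicated components, we observe that the out-degree of a vertex within its component is conditionally binomial.

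The closest precedent is Coulson's paper~\cite{Coulson}, which bounds the probability that \emph{one} given subgraph is a component by exploring outwards from it, and uses this in a first moment estimate. Here we find the exact limit of that probability, for any number of subgraphs. Inclusion--exclusion over sources is the device used by Robinson~\cite{Robinson} to count acyclic directed graphs, and it also underlies~\cite{DPRRW}, where components are likewise reduced to kernels. The Brownian limit of the exploration is due to Martin-L\"of~\cite{ML} and Aldous~\cite{Aldous}. For the undirected graph, factorial moments of the components are studied by Janson and Spencer~\cite{JS}, and Sun~\cite{Sun} derives convergence from them by inclusion--exclusion. We prove everything we need from these sources, and quote only textbook results, chiefly Donsker's theorem and the completeness of the Prokhorov metric.

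\bigskip

Section~\ref{sec:graph} contains two combinatorial lemmas and the exploration process. In Section~\ref{sec:back} we prove the two main estimates, which concern edges and paths that lead back to where they started. The limit is described in Section~\ref{sec:limit}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:conv}. Section~\ref{sec:further} gives some further properties of $\mathcal{C}$. Throughout, $p$ is as in Theorem~\ref{thm:main}, $n$ is large, and we abbreviate $\vec{G}(n,p)$ to $\vec{G}$.

\section{Some graph theory}\label{sec:graph}

\subsection{Terminology and counting}

We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and call $e(H)-v(H)$ its \emph{excess}. A \emph{piece} is a strongly connected subgraph of the complete directed graph on $[n]$ with at least two vertices. For a piece $H$, let $\overline{H}$ be its MDM with all lengths multiplied by $n^{-1/3}$. The multigraph underlying $\overline{H}$ is the \emph{kernel} of $H$, and it has the same excess as $H$.

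A kernel $K$ is either the loop or a strongly connected multigraph with all degrees at least $3$, in which case we call it \emph{complex}. If $K$ is complex with excess $r$, then $2e(K)\ge3v(K)=3(e(K)-r)$, so that
\begin{equation}\label{eq:3r}
e(K)\le3r,\quad\text{with equality if and only if $K$ is 3-regular.}
\end{equation}
In particular $r\ge1$, and there are finitely many kernels of each excess.

Let $K$ be a kernel with excess $r$ and edge set $E(K)$. For $\ell\in\N^{E(K)}$, let $K_\ell$ be obtained by replacing each edge $e$ by a directed path with $\ell_e$ edges. It has $|\ell|:=\sum_e\ell_e$ edges and $|\ell|-r$ vertices. We call $\ell$ \emph{simple} if $K_\ell$ has no self-loops or parallel edges, which is certainly so if $\ell_e\ge2$ for all $e$. If $\ell$ is simple, any injection $\phi$ from the vertices of $K_\ell$ to $[n]$ produces a piece with kernel $K$. Put $a(K,\ell)=|\Aut(K)|$ if $K$ is complex, and $a(K,\ell)=\ell$ if $K$ is the loop.

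\begin{lem}\label{lem:count}
\begin{itemize}
\item[(i)] Each piece with kernel $K$ is produced by exactly $a(K,\ell)$ pairs $(\ell,\phi)$. In particular, the expected number of cycles of length $k$ in $\vec{G}$ is at most $(np)^k/k$.
\item[(ii)] Let $K$ be complex with excess $r$, and let $x>0$. The expected number of pieces contained in $\vec{G}$ with kernel $K$ and at most $xn^{1/3}$ vertices is at most $x^{3r}e^{|\lambda|x}+o(1)$. It is $o(1)$ if $K$ is not 3-regular.
\end{itemize}
\end{lem}

\begin{proof}
If $K$ is complex, a pair $(\ell,\phi)$ producing $H$ specifies which path of $H$ each edge of $K$ becomes, so it amounts to an isomorphism from $K$ to the kernel of $H$. If $K$ is the loop, then $\ell$ is forced and $\phi$ is determined up to rotation. This gives (i). In (ii) there are at most $(xn^{1/3}+r)^{e(K)}$ choices of $\ell$, and each contributes at most $n^{|\ell|-r}p^{|\ell|}\le n^{-r}(e^{|\lambda|x}+o(1))$. Now use~\eqref{eq:3r}.
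\end{proof}

\subsection{Acyclic graphs}

A \emph{chain} in $[m]$ is a sequence $\emptyset=A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_j=[m]$, of any length $j$. Its \emph{blocks} are the sets $B_i=A_i\setminus A_{i-1}$, $1\le i\le j$.

\begin{lem}\label{lem:acyclic}
Let $R$ be a directed graph on $[m]$, in which self-loops are allowed and count as cycles. Then
\[
\mathbf{1}\{R\text{ is acyclic}\}=\sum_{\text{chains}}(-1)^{m-j}\,\mathbf{1}\{\text{for all $i\le j$, $R$ has no edge from $A_i$ to $B_i$}\}.
\]
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The condition for $i=j$ says that $B_j$ consists of \emph{sources}, that is, vertices with no incoming edge. Deleting sources destroys no cycle. So, for each non-empty set $B$ of sources, the induction hypothesis applied to $R-B$ shows that the terms with $B_j=B$ add up to $(-1)^{|B|-1}\mathbf{1}\{R\text{ is acyclic}\}$. If $R$ is acyclic then it has a source, and the sum of $(-1)^{|B|-1}$ over these sets $B$ is $1$.
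\end{proof}

\subsection{The exploration process}\label{sec:explore}

Fix a set $S=\{s_1,\ldots,s_k\}\subset[n]$ of \emph{seeds}, and let $U=[n]\setminus S$. For $S'\subseteq S$, let $O(S')$ be the set of vertices of $U$ which can be reached from $S'$ by a path of $\vec{G}$ whose vertices, apart from the first, all lie in $U$. These sets depend only on the edges with heads in $U$. For $1\le h\le k$, put
\[
T_h=h+|O(\{s_1,\ldots,s_h\})|.
\]

We find these numbers by the usual search, in which one vertex is processed at each step. This is the least vertex of $U$ which has been discovered but not processed, if there is one, and otherwise the next seed. To process a vertex is to declare all its out-neighbours in $U$ discovered. When the seeds run out, we continue with fictitious ones, joined to the vertices of $U$ independently with probability $p$.

Let $Z(t)$ be the number of vertices of $U$ discovered in the first $t$ steps. At each step, given the past, the undiscovered vertices are discovered independently with probability $p$. So the $n-k$ discovery times are independent geometric variables with parameter $p$, and $Z(t)$ counts those which are at most $t$. Moreover, $Z(t)-t$ is the number of discovered but unprocessed vertices minus the number of processed seeds. Hence
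\begin{equation}\label{eq:passage}
T_h=\min\{t\ge0:Z(t)-t\le-h\},\qquad Z(T_h)-T_h=-h.
\end{equation}

The next lemma is essentially contained in~\cite{ML}.

\begin{lem}\label{lem:passage}
Suppose that $k=O(n^{1/3})$, and that $h_1,\ldots,h_j\le k$ satisfy $n^{-1/3}h_i\to x_i>0$. Then
\[
n^{-2/3}(T_{h_1},\ldots,T_{h_j})\cv(\tau(x_1),\ldots,\tau(x_j)).
\]
\end{lem}

\begin{proof}
Add or remove geometric variables so that their number is an independent Poisson variable $N$ with mean $n$. For fixed $u$, the largest resulting change in $Z$ on $[0,un^{2/3}]$ has mean at most $\E|N-n+k|\cdot pun^{2/3}=O(n^{1/6})$, which is negligible on the scale $n^{1/3}$. The modified process has the law of $t\mapsto\Pi(n(1-(1-p)^t))$, where $\Pi$ is a Poisson process of rate $1$. For $t=\lfloor sn^{2/3}\rfloor$ we have
\[
n(1-(1-p)^t)=t+n^{1/3}\left(\lambda s-s^2/2+o(1)\right),
\]
uniformly in $s\le u$. By Donsker's theorem for $\Pi$, the process $s\mapsto n^{-1/3}(Z(t)-t)$ therefore converges in distribution to $W^\lambda$, uniformly on compact sets. Almost surely $\tau(x_i)$ is finite and, by the strong Markov property, $W^\lambda$ goes strictly below $-x_i$ immediately afterwards. At such a path the first passage time is a continuous function of the path and the level, so the claim follows from~\eqref{eq:passage}.
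\end{proof}

Let $V_k$ be the number of vertices which can be reached from a given set of $k$ vertices, counting the set itself. Thus $V_k=T_k$ when there are exactly $k$ seeds. The variable $V_1$ has the law of the size of the component of a vertex in the undirected random graph, for which the following bounds are well known (compare~\cite{JS}). Our proof combines optional stopping, in the spirit of~\cite{NP}, with a sparse random test set, like the ghost field of percolation theory~\cite{AB}.

\begin{lem}\label{lem:moments}
We have $\E[V_1]=O(n^{1/3})$ and $\E[V_1^2]=O(n)$.
\end{lem}

\begin{proof}
Explore from $k$ seeds. For $t<V_k$ we have $Z(t)\ge t-k+1$, so at most $n-t-1$ vertices are undiscovered, and the next increment of $Z(t)-t$ has conditional mean at most $np-1-(t+1)p$. Summing up to the stopping time $V_k\le n$ gives $-k\le(np-1)\E[V_k]-p\,\E[V_k^2]/2$. Hence, for a constant $c$,
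\begin{equation}\label{eq:wald}
\E[V_k^2]\le c\left(nk+n^{2/3}\E[V_k]\right).
\end{equation}

Take $k=\lceil n^{1/3}\rceil$. Since $\E[V_k]^2\le\E[V_k^2]$, we get $\E[V_k]=O(n^{2/3})$. Let $S$ be a uniform $k$-subset of $[n]$, independent of $\vec{G}$. Reversing all edges preserves the law of $\vec{G}$, so
\[
\pr[\text{some vertex of $S$ can be reached from $1$}]=\pr[\text{$1$ can be reached from $S$}]=\E[V_k]/n=O(n^{-1/3}).
\]
Write $Y=n^{-2/3}V_1$. Given $\vec{G}$, the set $S$ avoids the $V_1$ vertices reachable from $1$ with probability at most $(1-V_1/n)^k\le e^{-Y}\le1/(1+Y)$. Therefore $\E[Y/(1+Y)]=O(n^{-1/3})$. On the other hand, \eqref{eq:wald} with $k=1$ reads $\E[Y^2]\le c(n^{-1/3}+\E[Y])$. By the Cauchy--Schwarz inequality,
\[
\E[Y]^2\le\E\left[\frac{Y}{1+Y}\right]\E[Y+Y^2]=O(n^{-1/3})\left(n^{-1/3}+\E[Y]\right).
\]
It follows that $\E[Y]=O(n^{-1/3})$, and then that $\E[Y^2]=O(n^{-1/3})$.
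\end{proof}

\section{Edges and paths which lead back}\label{sec:back}

\subsection{Back to a single vertex}

Our first estimate controls the sizes and the excesses of all the components simultaneously.

\begin{prop}\label{prop:tight}
Consider the components of $\vec{G}$ with at least two vertices. Their total number of edges has mean $O(n^{1/3})$, and their total excess has mean $O(1)$.
\end{prop}

\begin{proof}
Let $D_v$ be the out-degree of $v$ within its component. The two totals are $\sum_vD_v$ and $\sum_v(D_v-1)^+\le\sum_vD_v(D_v-1)$. Let $I_v$ be the set of vertices other than $v$ from which $v$ can be reached. An edge $(v,w)$ lies in a component if and only if $w\in I_v$, and $I_v$ does not depend on the edges leaving $v$. So, given $I_v$, the variable $D_v$ is binomial with parameters $|I_v|$ and $p$. By reversal, $|I_v|$ has the law of $V_1-1$. The two means are thus at most $np\,\E[V_1]$ and $np^2\,\E[V_1^2]$, and Lemma~\ref{lem:moments} applies.
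\end{proof}

\subsection{Back to several pieces}

For $x_1,\ldots,x_m>0$ and $A\subseteq[m]$, write $x(A)=\sum_{a\in A}x_a$. Summing over the chains in $[m]$, define
\begin{equation}\label{eq:g}
g(x_1,\ldots,x_m)=\sum_{\text{chains}}(-1)^{m-j}\,\E\left[\exp\left(-\sum_{i=1}^jx(B_i)\,\tau(x(A_i))\right)\right].
\end{equation}
For example, $g(x)=\E[e^{-x\tau(x)}]$ and
\[
g(x,y)=\E\left[e^{-x\tau(x)-y\tau(x+y)}+e^{-y\tau(y)-x\tau(x+y)}-e^{-(x+y)\tau(x+y)}\right].
\]

\begin{prop}\label{prop:g}
For each $n$, let $H_1,\ldots,H_m$ be vertex-disjoint pieces, and suppose that $n^{-1/3}v(H_a)\to x_a>0$ for each $a$. Then
\[
\pr\left[H_1,\ldots,H_m\text{ are components of }\vec{G}\ \middle|\ H_1,\ldots,H_m\subseteq\vec{G}\right]\longrightarrow g(x_1,\ldots,x_m).
\]
In particular, $0\le g\le1$.
\end{prop}

\begin{proof}
Let $S_a$ be the vertex set of $H_a$, let $S(A)=\bigcup_{a\in A}S_a$, and take $S=S([m])$ as the set of seeds in Section~\ref{sec:explore}. Define a directed graph $R$ on $[m]$ by drawing an edge from $a$ to $b$ (possibly with $a=b$) whenever $\vec{G}$ has an edge from $O(S_a)$ to $S_b$. This graph is independent of the edges inside $S$, and so is unaffected by the conditioning.

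With conditional probability $1-O(p|S|^2)=1-o(1)$, the only edges inside $S$ are those of $H_1,\ldots,H_m$. On this event, the $H_a$ are all components if and only if $R$ is acyclic. Indeed, $H_a$ fails to be a component exactly when some closed walk meets both $S_a$ and its complement. Cutting such a walk at its visits to $S$, and discarding the steps inside $S$, leaves a closed walk of positive length in $R$. Conversely, a cycle of $R$ through $a$ gives rise to such a walk, because each $H_b$ is strongly connected. So it suffices to show that $\pr[R\text{ is acyclic}]\to g(x_1,\ldots,x_m)$.

We apply Lemma~\ref{lem:acyclic}. Fix a chain, list the seeds in the order $S(B_1),\ldots,S(B_j)$, and let $h_i=|S(A_i)|$, so that $|O(S(A_i))|=T_{h_i}-h_i$. The graph $R$ has no edge from $A_i$ to $B_i$ if and only if $\vec{G}$ has no edge from $O(S(A_i))$ to $S(B_i)$. For different $i$, these potential edges have different heads. All the heads lie in $S$, whereas the sets $O(\cdot)$ are determined by edges with heads outside $S$. Hence the event associated with the chain has probability
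\[
\E\left[\prod_{i=1}^j(1-p)^{(h_i-h_{i-1})(T_{h_i}-h_i)}\right].
\]
Now $n^{-1/3}h_i\to x(A_i)$ and $(h_i-h_{i-1})\log(1-p)\sim-x(B_i)n^{-2/3}$. By Lemma~\ref{lem:passage} and bounded convergence, this probability tends to the corresponding expectation in~\eqref{eq:g}.
\end{proof}

\section{The scaling limit}\label{sec:limit}

Let $\Seq\subset\G^\N$ be the set of sequences which have finite total length and in which all but finitely many terms are loops. It is separable, because the sequences with rational edge lengths which are eventually equal to $\mathfrak{L}$ are dense. It is complete for $d$: along a Cauchy sequence the underlying multigraphs eventually stop changing, and the edge lengths then converge in $\ell^1$. For the same reason, the set $\Seq_3$ of sequences in $\Seq$ whose terms are all strongly connected and either 3-regular or loops is closed.

Let $\K$ be the set consisting of the loop and the 3-regular kernels, up to isomorphism. For $K\in\K$ and $y\in(0,\infty)^{E(K)}$, write $(K,y)$ for the MDM with edge lengths $y$, let $|y|=\sum_ey_e$, and put
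\[
w(K,y)=\begin{cases}e^{\lambda y}/y&\text{if $K$ is the loop,}\\ e^{\lambda|y|}/|\Aut(K)|&\text{if $K$ is 3-regular.}\end{cases}
\]
Define a measure $\mu$ on $\G$ by
\[
\int f\,\dd\mu=\sum_{K\in\K}\int_{(0,\infty)^{E(K)}}f(K,y)\,w(K,y)\,\dd y.
\]
For $0<\veps<1$, let $\K_\veps$ be the finite set of kernels in $\K$ with excess at most $1/\veps$. Let $\M_\veps$ be the set of MDMs with underlying multigraph in $\K_\veps$ and length in $[\veps,1/\veps]$. Then $\mu(\M_\veps)<\infty$. The limiting correlation measures will be
\[
\alpha_m(\dd X_1,\ldots,\dd X_m)=g(\len(X_1),\ldots,\len(X_m))\,\mu(\dd X_1)\cdots\mu(\dd X_m).
\]
Note that $\alpha_m\le\mu^{\otimes m}$, and that the lengths of $X_1,\ldots,X_m$ are distinct $\alpha_m$-almost everywhere.

Let $F$ be a bounded measurable function on $\Seq$. We evaluate $F$ on a finite set of MDMs with distinct lengths by listing them in decreasing order of length and appending copies of $\mathfrak{L}$. Set
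\[
\Delta F(X_1,\ldots,X_m)=\sum_{I\subseteq[m]}(-1)^{m-|I|}F(\{X_i:i\in I\}),
\]
and
\begin{equation}\label{eq:nu}
\nu_\veps(F)=\sum_{m=0}^\infty\frac1{m!}\int_{\M_\veps^m}\Delta F\,\dd\alpha_m,
\end{equation}
where the term $m=0$ is $F(\mathfrak{L},\mathfrak{L},\ldots)$. This exhibits $\nu_\veps$ as a sum of signed measures carried by $\Seq_3$, whose total variations add up to at most $e^{2\mu(\M_\veps)}$. So $\nu_\veps$ is a finite signed measure on $\Seq_3$, and it depends only on $\lambda$ and $\veps$. We prove the following together with Theorem~\ref{thm:main}.

\begin{thm}\label{thm:law}
Each $\nu_\veps$ is a probability measure, and $\nu_\veps$ converges weakly to the law of $\mathcal{C}$ as $\veps\to0$.
\end{thm}

\section{Convergence of the strongly connected components}\label{sec:conv}

Write $\mathbf{C}(n)=(n^{-1/3}C_i(n),i\in\N)$, a random element of $\Seq$. Our aim is to show that $\mathbf{C}(n)$ converges in distribution to an element of $\Seq_3$.

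Given $0<\veps<1$, call a piece $H$ \emph{admissible} if its kernel belongs to $\K_\veps$ and $\veps n^{1/3}\le v(H)\le n^{1/3}/\veps$. Let $\mathbf{C}^\veps(n)$ be the sequence obtained from $\mathbf{C}(n)$ by keeping only the admissible components, in the same order, and appending copies of $\mathfrak{L}$. We first prove that $\mathbf{C}^\veps(n)$ converges, and then that it is close to $\mathbf{C}(n)$.

\subsection{The admissible components}

In this subsection $\veps$ is fixed. By Lemma~\ref{lem:count}, there is a constant $b$ such that the sum of $p^{e(H)}$ over all admissible pieces $H$ is at most $b$. Write $\sum^*$ for a sum over the ordered $m$-tuples $(H_1,\ldots,H_m)$ of distinct admissible components of $\vec{G}$. Distinct components are disjoint, so
\begin{equation}\label{eq:dom}
\E\left[{\sum}^*1\right]\le b^m.
\end{equation}

\begin{lem}\label{lem:riemann}
Fix $m\ge1$. Let $f_n$ be uniformly bounded functions of $m$-tuples of disjoint admissible pieces, and let $f$ be measurable on $\M_\veps^m$. Suppose that $f_n(H_1,\ldots,H_m)\to f(X_1,\ldots,X_m)$ whenever $\overline{H}_i\to X_i$ for each $i$ and the $X_i$ have distinct lengths. Then
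\[
\E\left[{\sum}^*f_n(H_1,\ldots,H_m)\right]\longrightarrow\int_{\M_\veps^m}f\,\dd\alpha_m.
\]
\end{lem}

\begin{proof}
As $\K_\veps$ is finite, it is enough to consider the tuples with given kernels $K_1,\ldots,K_m$, of excesses $r_1,\ldots,r_m$. We produce such a tuple by choosing $\ell=(\ell_1,\ldots,\ell_m)$, with $\ell_i\in\N^{E(K_i)}$, and then injecting the $k=\sum_i(|\ell_i|-r_i)$ vertices of the subdivided kernels into $[n]$. There are $(n)_k=n(n-1)\cdots(n-k+1)$ injections. Let $\theta_n(\ell)$ be the average over these injections of the product of $f_n$ and the conditional probability in Proposition~\ref{prop:g}. We set $\theta_n(\ell)=0$ unless each $\ell_i$ is simple and gives admissible pieces. By Lemma~\ref{lem:count}(i), the contribution of these tuples is
\[
\sum_\ell\theta_n(\ell)\,(n)_k\prod_{i=1}^m\frac{p^{|\ell_i|}}{a(K_i,\ell_i)}
=\int\theta_n(\ell)\,\frac{(n)_k}{n^k}\prod_{i=1}^m\frac{(np)^{|\ell_i|}\,n^{e(K_i)/3-r_i}}{a(K_i,\ell_i)}\,\dd y_1\cdots\dd y_m,
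\]
where on the right $y_i$ ranges over $(0,\infty)^{E(K_i)}$ and $\ell_i=\lceil n^{1/3}y_i\rceil$ coordinatewise.

If $K_i$ is 3-regular then $e(K_i)/3-r_i=0$. If it is the loop then $n^{e(K_i)/3-r_i}/a(K_i,\ell_i)=n^{1/3}/\ell_i$, which is at most $1/\veps$ for admissible pieces. So the integrand is uniformly bounded and vanishes outside a fixed bounded set, and the $i$th factor of the product tends to $w(K_i,y_i)$. Also $(n)_k/n^k\to1$, since $k^2=o(n)$.

For almost every $(y_1,\ldots,y_m)$, the numbers $|y_i|$ are distinct and differ from $\veps$ and $1/\veps$, and every $\ell_i$ is simple for large $n$. If some $|y_i|$ lies outside $[\veps,1/\veps]$, then $\theta_n(\ell)=0$ for large $n$. Otherwise the pieces are admissible for large $n$, and Proposition~\ref{prop:g} and our assumption on $f_n$, which hold for every choice of injections, give
\[
\theta_n(\ell)\longrightarrow f((K_1,y_1),\ldots,(K_m,y_m))\,g(|y_1|,\ldots,|y_m|).
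\]
The lemma follows by dominated convergence.
\end{proof}

\begin{prop}\label{prop:trunc}
The measure $\nu_\veps$ is a probability measure, and the law of $\mathbf{C}^\veps(n)$ converges weakly to it.
\end{prop}

\begin{proof}
Let $F$ be bounded and continuous on $\Seq$. For a set $\mathcal{H}$ of disjoint admissible pieces, list the MDMs $\overline{H}$, $H\in\mathcal{H}$, by the rule used for components, append copies of $\mathfrak{L}$, and let $F_n(\mathcal{H})$ be the value of $F$ at this sequence. Define
\[
\Delta F_n(\mathcal{H})=\sum_{\mathcal{H}'\subseteq\mathcal{H}}(-1)^{|\mathcal{H}\setminus\mathcal{H}'|}F_n(\mathcal{H}'),\qquad\text{so that}\qquad F_n(\mathcal{H})=\sum_{\mathcal{H}'\subseteq\mathcal{H}}\Delta F_n(\mathcal{H}')
\]
by inclusion--exclusion. Taking $\mathcal{H}$ to be the set of admissible components, we obtain
\[
\E[F(\mathbf{C}^\veps(n))]=\sum_{m=0}^\infty\frac1{m!}\,\E\left[{\sum}^*\Delta F_n(\{H_1,\ldots,H_m\})\right].
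\]
By~\eqref{eq:dom}, the $m$th term is at most $\|F\|_\infty(2b)^m/m!$ in absolute value.

Suppose that $\overline{H}_i\to X_i$ for $i\le m$, where the $X_i$ have distinct lengths. The excesses are bounded, so $n^{-1/3}v(H_i)\to\len(X_i)$. For large $n$, ranking the $H_i$ by their numbers of vertices therefore agrees with ranking the $X_i$ by length. As $F$ is continuous, $\Delta F_n(\{H_1,\ldots,H_m\})\to\Delta F(X_1,\ldots,X_m)$. By Lemma~\ref{lem:riemann}, each term of the series converges to the corresponding term of~\eqref{eq:nu}, and so $\E[F(\mathbf{C}^\veps(n))]\to\nu_\veps(F)$. In particular $\nu_\veps(1)=1$, and $\nu_\veps(F)\ge0$ for bounded continuous $F\ge0$, so $\nu_\veps$ is a probability measure.
\end{proof}

\subsection{The remaining components}

\begin{prop}\label{prop:tail}
For every $\eta>0$,
\[
\lim_{\veps\to0}\limsup_{n\to\infty}\pr[d(\mathbf{C}(n),\mathbf{C}^\veps(n))>\eta]=0.
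\]
\end{prop}

\begin{proof}
Fix $r\in\N$, take $\veps<1/r$, and consider three events.
\begin{itemize}
\item[(a)] Some component has more than $n^{1/3}/\veps$ vertices or has excess greater than $r$. By Proposition~\ref{prop:tight} and Markov's inequality, this has probability at most $c(\veps+1/r)$ for a constant $c$.
\item[(b)] Some component with at most $n^{1/3}/\veps$ vertices has a complex kernel of excess at most $r$ which is not 3-regular. By Lemma~\ref{lem:count}(ii), this has probability $o(1)$.
\item[(c)] Some component with at most $\veps n^{1/3}$ vertices has a 3-regular kernel of excess at most $r$. By Lemma~\ref{lem:count}(ii), this has probability at most $c_r\veps^3+o(1)$, where $c_r$ does not depend on $\veps$.
\end{itemize}
If none of them occurs, every component which is not admissible is a single vertex or a cycle with fewer than $\veps n^{1/3}$ vertices. These are ranked after all the admissible components, so $d(\mathbf{C}(n),\mathbf{C}^\veps(n))$ is at most $n^{-1/3}$ times the total length of the cycles in $\vec{G}$ shorter than $\veps n^{1/3}$. By Lemma~\ref{lem:count}(i), this bound has mean at most
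\[
n^{-1/3}\sum_{1\le k\le\veps n^{1/3}}(np)^k\le\veps e^{|\lambda|}+o(1).
\]
So the $\limsup$ in the statement is at most $c(\veps+1/r)+c_r\veps^3+\veps e^{|\lambda|}/\eta$. Let $\veps\to0$ and then $r\to\infty$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:law}}

Let $\pi$ be the Prokhorov metric on the probability measures on $(\Seq,d\wedge1)$. Since this space is complete and separable, $\pi$ is complete and metrises weak convergence \cite[Theorem~6.8]{Billingsley}. By the definition of $\pi$, two random elements which are within distance $\eta$ with probability at least $1-\eta$ have laws within distance $\eta$.

Let $P_n$ be the law of $\mathbf{C}(n)$. Propositions~\ref{prop:trunc} and~\ref{prop:tail} thus give
\[
\lim_{\veps\to0}\limsup_{n\to\infty}\pi(P_n,\nu_\veps)=0.
\]
Hence $(P_n)$ is a Cauchy sequence. It converges to a probability measure $\nu$, and $\nu_\veps\to\nu$ as $\veps\to0$. Every $\nu_\veps$ is carried by the closed set $\Seq_3$, and therefore so is $\nu$. We take $\mathcal{C}$ to have law $\nu$. \qed

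\section{Further properties of the scaling limit}\label{sec:further}

The proof also gives the correlation functions of $\mathcal{C}$, together with two properties that were obtained in~\cite{GS} from the excursions of $W^\lambda$. Let $\M=\bigcup_\veps\M_\veps$, which is an open subset of $\G$.

\begin{prop}
\begin{itemize}
\item[(i)] For every $m\ge1$ and every measurable $f\ge0$ on $\G^m$ which vanishes outside $\M^m$,
\[
\E\left[\sum_{i_1,\ldots,i_m\text{ distinct}}f(\mathcal{C}_{i_1},\ldots,\mathcal{C}_{i_m})\right]=\int f\,\dd\alpha_m.
\]
\item[(ii)] The total length of $\mathcal{C}$ and the number of its terms which are not loops have finite means.
\item[(iii)] Almost surely, $\mathcal{C}$ contains infinitely many loops of positive length.
\end{itemize}
\end{prop}

\begin{proof}
For (i), it suffices to take $f$ continuous with compact support in $\M^m$. The sum is then a continuous function on $\Seq$. For small $\veps$ and large $n$, it takes the same value at $\mathbf{C}(n)$ as at $\mathbf{C}^\veps(n)$. These values are bounded in $L^2$, because~\eqref{eq:dom} bounds all moments of the number of admissible components. So their means converge to the left-hand side by Theorem~\ref{thm:main}, and to the right-hand side by Lemma~\ref{lem:riemann}.

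The total length and the total excess are continuous on $\Seq$, and every 3-regular term has excess at least $1$. So (ii) follows from Proposition~\ref{prop:tight} and Fatou's lemma.

For (iii), let $N_\veps$ be the number of loops in $\mathcal{C}$ with length in $[\veps,1]$, and let $L_\veps=\int_\veps^1e^{\lambda x}x^{-1}\,\dd x$, which tends to infinity as $\veps\to0$. Since $g(x)=\E[e^{-x\tau(x)}]\to1$ as $x\to0$, part (i) gives $\E[N_\veps]\sim L_\veps$. Since $g\le1$, it also gives $\E[N_\veps(N_\veps-1)]\le L_\veps^2$. Thus $N_\veps$ has variance $o(L_\veps^2)$. By Chebyshev's inequality $N_\veps\to\infty$ in probability and hence, by monotonicity, almost surely.
\end{proof}

\end{document}
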